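\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
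\setlist[enumerate]{label=\textnormal{(\alph*)}}

\title{Time delay and Birman--Krein formulas of all orders, for long-range relatively bounded perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=-\Delta$ on $\R^d$. Let $V$ be a relatively bounded perturbation which near infinity is a differential operator of order at most two, with coefficients that are symbols of order $-\rho$ for some $\rho>0$. For every $n>d/\rho$ we recover the spectral shift of order $n$ at positive energies from the modified scattering matrix $S_t(\lambda)$ of the pair $(H,H+tV)$. If $\cR_n$ denotes the Taylor remainder in $t$, then
$$\Tr\cR_n[f(H+tV)]=\frac1{2\pi i}\int f(\lambda)\Tr\cR_n\big[S_t(\lambda)^*\partial_\lambda S_t(\lambda)\big]\,d\lambda,$$
where both remainders are of trace class. Moreover, $S_1(\lambda)$ differs by a trace class operator from its unitarised Born approximation $U(\lambda)$ of order $n-1$, and the spectral shift function $\eta_n$ satisfies
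$$\det\big(S_1(\lambda)U(\lambda)^*\big)=\exp\big(2\pi i(-1)^n\eta_n^{(n-1)}(\lambda)\big).$$
For $n=1$ this is the Birman--Krein formula. The condition $n>d/\rho$ is sharp. We apply the results to untruncated Coulomb potentials and to asymptotically flat metrics.
\end{abstract}

\section{Introduction}

Krein's spectral shift function $\eta_1$ matters in quantum mechanics largely because it can be read off from scattering data. For $H=-\Delta$ on $\R^d$ and a regular potential $V=O(|x|^{-\rho})$ with $\rho>d$, the Birman--Krein formula \cite{BK} and its differentiated form are
\begin{align}\label{eq:classical}
\det S(\lambda)=e^{-2\pi i\eta_1(\lambda)},\qquad \Tr\big(f(H+V)-f(H)\big)=\frac1{2\pi}\int f(\lambda)\Tr T(\lambda)\,d\lambda .
\end{align}
Here $f\in C_c^\infty((0,\infty))$, $S(\lambda)$ is the scattering matrix, and $T=-iS^*\partial_\lambda S$ is the Eisenbud--Wigner time delay.

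For $\rho\le d$ the terms in \eqref{eq:classical} are in general undefined. On the spectral side, Koplienko \cite{Kop84} proposed to replace the difference by a Taylor remainder. For a smooth family $F_t$ we write
\begin{align}\label{eq:rem}
\cR_n[F_t]:=F_1-\sum_{k=0}^{n-1}\frac1{k!}\partial_t^kF_t\big|_{t=0}=\int_0^1\frac{(1-t)^{n-1}}{(n-1)!}\,\partial_t^nF_t\,dt .
\end{align}
The spectral shift function of order $n$ is defined by $\Tr\cR_n[f(H+tV)]=\int f^{(n)}\eta_n$. Potapov, Skripka and Sukochev \cite{PSS} proved its existence for Schatten class perturbations. This was extended to relative Schatten perturbations in \cite{vNS}, and to relatively bounded ones by Chattopadhyay, van Nuland and Pradhan \cite{CNP}; see also \cite{PS}. These existence theorems leave two questions on the scattering side.
\begin{enumerate}
\item[Q1.] Is the trace of the Taylor remainder given by the time delay?
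\item[Q2.] Is there a Birman--Krein formula for $\eta_n$?
\end{enumerate}
A Schatten condition alone cannot suffice. A Hilbert--Schmidt perturbation may destroy the continuous spectrum, and its perturbation determinant need not have boundary values \cite{GPS}. Even for smooth potentials there is a basic obstacle when $\rho\le1$, which includes the Coulomb case. The wave operators have to be modified, and the spectrum of the resulting scattering matrix typically fills the unit circle \cite{Y98}. Then $S(\lambda)-1$ is not compact, and none of the regularised determinants $\det_nS(\lambda)$ exists.

We answer Q1 and Q2 affirmatively for every rate of decay and every dimension, in the following setting. The symbol $\Op$ denotes Weyl quantisation, and $D=-i\nabla$.

\begin{hypo}\label{hypo}
Let $H=-\Delta$ in $\H=L^2(\R^d)$ and $\rho>0$. Let $V$ be symmetric and relatively $H$-bounded, and let $H_t:=H+tV$ be self-adjoint on $\dom H$ for all $t\in[0,1]$ (for instance, let the $H$-bound be $<1$). Assume that $V=V_L+V_S$, where $V_S=\chi_0V_S\chi_0$ for some real $\chi_0\in C_c^\infty(\R^d)$, and $V_L=\Op(v)$ for a real symbol
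$$v(x,p)=\sum_{|\alpha|\le2}v_\alpha(x)p^\alpha,\qquad|\partial^\beta v_\alpha(x)|\le C_\beta(1+|x|)^{-\rho-|\beta|}.$$
Let $I\subseteq(0,\infty)$ be an open interval that contains no eigenvalue of any $H_t$.
\end{hypo}

The part $V_S$ may be singular or nonlocal. In the examples of Section \ref{sec:app} one can take $I=(0,\infty)$.

We use modifiers of Dollard--Buslaev--Matveev type \cite{Dol,BM}. Put $K=\lfloor1/\rho\rfloor$, and define $\Phi(s,p,t)=sp^2+\sum_{k=1}^Kt^k\Phi_k(s,p)$ recursively by
\begin{align}\label{eq:HJ}
\Phi_k(0,p)=0,\qquad\partial_s\Phi=p^2+t\,v(\nabla_p\Phi,p)+O(t^{K+1}).
\end{align}
For $\rho>1$ there is no modification, and for $\frac12<\rho\le1$ we get Dollard's. With $E_t$ the spectral measure of $H_t$, let
$$W_\pm(t):=\operatorname*{s-lim}_{s\to\pm\infty}e^{isH_t}e^{-i\Phi(s,D,t)}E_0(I),\qquad S_t:=W_+(t)^*W_-(t).$$
In Section \ref{sec:wave} we show that $S_t$ has unitary fibres $S_t(\lambda)$ on $L^2(\Sph)$, which preserve $C^\infty(\Sph)$ and act on it smoothly in $(\lambda,t)$. On $C^\infty(\Sph)$ we can therefore define the symmetric, in general unbounded, operators
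$$T_t(\lambda):=-iS_t(\lambda)^*\partial_\lambda S_t(\lambda),\qquad Q_t(\lambda):=iS_t(\lambda)^*\partial_tS_t(\lambda).$$
The answer to Q1 is that one may take Taylor remainders on both sides.

\begin{thm}\label{thm:delay}
Assume Hypothesis \ref{hypo} and let $n>d/\rho$ be an integer. For every $\lambda\in I$, the operator $\cR_n[T_t(\lambda)]$ extends to a trace class operator, which is continuous in $\lambda$ in trace norm. For every $f\in C_c^\infty(I)$ the operator $\cR_n[f(H_t)]$ is of trace class, and
\begin{align}\label{eq:delay}
\Tr\cR_n[f(H_t)]=\frac1{2\pi}\int_If(\lambda)\Tr\cR_n[T_t(\lambda)]\,d\lambda .
\end{align}
\end{thm}

\paragraph{The Birman--Krein formula of order $n$}
The scattering matrix solves $i\partial_tS_t=S_tQ_t$. Let $Q_t^<$ be the Taylor polynomial of $Q_t$ at $t=0$ of degree $n-2$, with $Q_t^<=0$ if $n=1$. It depends only on the Born coefficients $\partial_t^kS_t|_{t=0}$ with $k<n$. The \emph{unitarised Born approximation} of order $n-1$ is the family of unitaries $U_t(\lambda)$, strongly $C^1$ in $t$ on $C^\infty(\Sph)$, such that
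\begin{align}\label{eq:U}
i\partial_tU_t(\lambda)=U_t(\lambda)Q_t^<(\lambda),\qquad U_0(\lambda)=1 .
\end{align}
By finitely many applications of the Kato--Rellich theorem, the $H_t$ have a common lower bound $-M<0$. We call $f\in C_c^\infty(\R)$ \emph{admissible} if $f'$ agrees on $[-M,\infty)$ with a function in $C_c^\infty(I)$. Such an $f$ may be a nonzero constant on the spectrum below $I$. Hence the function $\xi_n$ in the next theorem has no free additive constant.

\begin{thm}\label{thm:BK}
Assume Hypothesis \ref{hypo} and let $n>d/\rho$ be an integer. There is a unique $\xi_n\in C^\infty(I)$ such that $\Tr\cR_n[f(H_t)]=\int_If'\xi_n$ for all admissible $f$. For every $\lambda\in I$, equation \eqref{eq:U} has a unique solution, $S_t(\lambda)-U_t(\lambda)$ is of trace class with trace norm $O(t^n)$, and
\begin{align}\label{eq:BK}
\det\big(S_1(\lambda)U_1(\lambda)^*\big)=e^{-2\pi i\xi_n(\lambda)} .
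\end{align}
More precisely, $Q_t(\lambda)-Q_t^<(\lambda)$ extends to a trace class operator, and
\begin{align}\label{eq:xi}
\xi_n(\lambda)=\frac1{2\pi}\int_0^1\Tr\big(Q_t(\lambda)-Q_t^<(\lambda)\big)\,dt .
\end{align}
\end{thm}

If $\eta_n$ is normalised to vanish near $-\infty$, then $\xi_n=(-1)^{n-1}\eta_n^{(n-1)}$ on $I$. In general $\eta_n$ is a distribution on $\R$; it is a locally integrable function under the assumptions of \cite[Theorems 39 and 40]{CNP}. The determinant in \eqref{eq:BK} is an ordinary Fredholm determinant, and $U_t=1$ for $n=1$. We make no claim about the threshold $\lambda=0$.

\paragraph{Earlier work}
For $1<\rho\le d$ there are versions of \eqref{eq:classical} with regularised determinants; see \cite{Y07} and the references there. They use that $S(\lambda)-1$ lies in the Schatten class of order $n$, which in general requires $n>(d-1)/(\rho-1)$. Slowly decaying potentials in dimension one were studied in \cite{Kop85}. Robert \cite{Rob} compared two long-range operators whose difference has integrable decay.

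The closest work is that of Bouclet \cite{B02,B04}; see also \cite{BB}. For smooth long-range perturbations he constructed regularised scattering phases of higher order, related them to relative determinants, and found their asymptotics. In that setting the function $\xi_n$ is therefore not new. To our knowledge, it has not been expressed through the modified scattering matrix of the long-range pair itself when $d\ge2$. On asymptotically hyperbolic manifolds, Guillarmou \cite{Gui} obtained a Krein formula with a Kontsevich--Vishik determinant. There the scattering matrix is a classical pseudodifferential operator, whereas for small $\rho$ ours is a Fourier integral operator \cite{Nak}.

\paragraph{The method}
We work with the logarithmic derivatives $Q_t$ and $T_t$ and do not analyse the kernel of $S_t$. For trace class perturbations, the role of $Q_t$ was stressed by Azamov \cite{Az}. We write $Q_t$ and $T_t$ as time integrals of observables that vanish near the radial directions of phase space. The main step, Proposition \ref{prop:diff}, shows that a $t$-derivative of such an integral is an integral of the same kind. The new observable decays faster by $|x|^{-\rho}$, and it differs from the $t$-derivative of the old one by commutators. After enough steps it is of trace class, and the commutators have trace zero.

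The use of incoming and outgoing regions goes back to Isozaki and Kitada \cite{IK}. Section \ref{sec:wave} adapts the method of time-decaying Hamiltonians in \cite{DG} to keep track of $t$-derivatives.

\paragraph{Outline}
Section \ref{sec:prel} sets up a pseudodifferential calculus graded by the coupling constant. Section \ref{sec:wave} treats the wave operators, and Section \ref{sec:log} the operators $Q_t$ and $T_t$. The main theorems are proved in Section \ref{sec:trace} and applied in Section \ref{sec:app}. Two technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notations and conventions}
Hypothesis \ref{hypo} is assumed throughout. We decrease $\rho$ slightly so that it becomes irrational, without changing $K$ or the inequality $n\rho>d$. Then $K\rho<1$, and
$$\varepsilon:=\min\{1,(K+1)\rho-1\}\in(0,\rho).$$
The letter $t\in[0,1]$ denotes the coupling constant, and $s$ denotes time. Inner products are linear on the right, and $\S^q$ is the Schatten class. We put $\jx=(1+x^2)^{1/2}$, $\H_N=\jx^{-N}\H$ and $\H^2_N=\jx^{-N}\dom H$. We diagonalise $H$ by
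$$\psi(\lambda)(\hat p):=2^{-1/2}\lambda^{(d-2)/4}\hat\psi(\sqrt\lambda\,\hat p),\qquad\hat p\in\Sph .$$
Cutoff functions are real, and $g_0\prec g_1$ means that $g_1=1$ near $\supp g_0$. A boldface letter denotes a function of $H_t$, so that $\bg=g(H_t)$. We fix $\omega\in C^\infty(\R^d)$ which vanishes near $\{0\}\cup\supp\chi_0$ and equals $1$ outside a ball.

\subsection{A graded calculus}

A \emph{family} is a function of $t$. Let $\V$ be the Fr\'echet space $\bigcap_NC^\infty([0,1];\H_N)$. Let $\cN^\infty$, respectively $\cN$, be the Fr\'echet space of operator families $R$ such that $\jx^NR\jx^N$ is smooth in $t$ in operator norm, respectively in trace norm, for every $N$. Interpolation in the weight and the Landau--Kolmogorov inequality in $t$ give the following principle.
\begin{enumerate}
\item[(IP)] Let $Z(s)$ lie in $\V$ or in $\cN^\infty$. If each seminorm of $Z(s)$ grows at most polynomially and $\sup_t\|Z(s)\|=O(|s|^{-\infty})$, then each seminorm is $O(|s|^{-\infty})$.
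\end{enumerate}

Let $\Gamma^m$ consist of the smooth symbols $a(x,p,t)$ which vanish for large $|p|$ and satisfy
\begin{align}\label{eq:symbol}
|\partial_t^k\partial_x^\alpha\partial_p^\beta a|\le C_{k\alpha\beta}\jx^{m-k\rho-|\alpha|}.
\end{align}
Put $\Psi^m:=\Op(\Gamma^m)+\cN$. We say that $P\in\Psi^m$ is \emph{supported} in a closed set if $P\in\Op(a)+\cN$ for a symbol $a$ supported there. The Weyl calculus \cite[Sections 18.5 and 18.6]{Hor} and the Leibniz rule give
\begin{align}\label{eq:calc}
\Psi^m\Psi^{m'}\subseteq\Psi^{m+m'},\quad[\Psi^m,\Psi^{m'}]\subseteq\Psi^{m+m'-1},\quad\partial_t\Psi^m\subseteq\Psi^{m-\rho},\quad\Psi^m\cN^\infty\subseteq\cN,
\end{align}
and $\Psi^m\subseteq C^\infty([0,1];\S^1)$ for $m<-d$. Symbols of products are given by the Moyal expansion, so a product is supported in the intersection of the supports of its factors.

The same expansion applies to products of $\Op(a)$ with $H$ and $V_L$. Products with $V_S$ lie in $\cN$, since $\chi_0\Op(a)$ has a kernel in the Schwartz class. In particular,
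\begin{align}\label{eq:comm}
i[H_t,\Op(a)]\in\Op\big(2p\cdot\nabla_xa+t\{v,a\}_\#\big)+\cN .
\end{align}
Here $\{v,a\}_\#$ is an asymptotic sum of real bidifferential expressions. It equals the Poisson bracket $\{v,a\}=\nabla_pv\cdot\nabla_xa-\nabla_xv\cdot\nabla_pa$ up to terms that are two orders lower.

\begin{lem}\label{lem:fc}
Let $f,g\in C_c^\infty(\R)$.
\begin{enumerate}
\item For all $k,N$ we have $\sup_t\|\partial_t^k\bff\|_{\H_N\to\H^2_N}\le C\|f\|_{C^l}$, where $C$ and $l$ depend on $f$ only through its support.
\item We have $\bff\in\Psi^0$, with support in $\{p^2\in\supp f\}$. Its symbol is an asymptotic sum $\sum_kt^ka_k$, where $a_k-f^{(k)}(p^2)v^k/k!$ has order $-k\rho-1$.
\item We have $\bg V\bff\in\Psi^{-\rho}$. Its symbol is the Moyal product of the symbols of $\bg$, $V_L$ and $\bff$.
\end{enumerate}
\end{lem}

The proof is in the appendix. By (a), the family $e^{-isH_t}\bg$ acts on $\V$ and on $\cN^\infty$ with bounds that are polynomial in $s$. By (b), $\partial_t^n\bff$ and $\cR_n[\bff]$ are of trace class.

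\subsection{Traces of commutators}

\begin{defn}
Let $\Psi_0^m$ be the space of those $P\in\Psi^m$ for which $\Tr\partial_t^kP=0$ for all $t$ and all $k\ge0$ with $k\rho>m+d$.
\end{defn}

These spaces increase with $m$, and $\partial_t\Psi_0^m\subseteq\Psi_0^{m-\rho}$.

\begin{lem}\label{lem:tr}
\begin{enumerate}
\item We have $[\Psi^m,\Psi^{m'}]\subseteq\Psi_0^{m+m'-1}$.
\item Let $f$ be admissible, with $f'=h\in C_c^\infty(I)$ on $[-M,\infty)$, and let $h\prec g\in C_c^\infty(I)$. Then $\partial_t\bff-\bh V\bg\in\Psi_0^{-\rho}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By the Leibniz rule it suffices to show that $\Tr[P,P']=0$ when $m+m'-1<-d$. If $P$ or $P'$ is in $\cN$, this follows from cyclicity after inserting weights. So let $P=\Op(a)$ and $P'=\Op(b)$. Put $b_r=\chi(x/r)b$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $\Op(b_r)\in\cN$, and $b_r\to b$ in $\Gamma^{m''}$ for every $m''>m'$. Hence $[P,\Op(b_r)]\to[P,P']$ in $\S^1$.

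(b) Choose $L$ with $\supp g\subset(-M,L-1)$. Let $F\in C_c^\infty(\R)$ be real, nonincreasing on $[-M,\infty)$, and equal to $L-\lambda$ on $[-M,L-1]$. The function $q(y)=f(L-y)$ vanishes for $y\le1$, and on $[-M,\infty)$ we have $q\circ F=f$ and $q'\circ F=-h$. We claim that
\begin{align}\label{eq:chain}
\partial_t\,q(\bF)-q'(\bF)\,\partial_t\bF\in\Psi_0^{-\rho}.
\end{align}
For polynomials divisible by $y^2$ in place of $q$, this follows from (a). By Lemma \ref{lem:fc} and the closed graph theorem, the traces in question depend continuously on $q\in C^\infty(\R)$ with $q(0)=q'(0)=0$. So \eqref{eq:chain} follows by density.

Next, $\bh\,\partial_t\bF-\bh(\partial_t\bF)\bg=[\bg,\bh\,\partial_t\bF]\in\Psi_0^{-\rho}$. Finally we differentiate $(\bF+H_t-L)\bg=0$ and multiply by $\bh$ on the left. This gives $\bh(\partial_t\bF)\bg=-\bh V\bg$.
\end{proof}

\subsection{Propagation estimates}

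We call $P\in\Psi^0$ \emph{outgoing} if it is supported in $\{x\cdot p\ge c_0|x|\}$ for some $c_0>0$. We call it \emph{incoming} if it is supported in some set $\{x\cdot p\le-c_0|x|\}$. The following estimates are of a standard kind. In the appendix we derive them from \cite{HSS}.

\begin{lem}\label{lem:prop}
Let $g\in C_c^\infty(I)$.
\begin{enumerate}
\item If $P_-$ is incoming and $P_+$ is outgoing, then $P_-e^{-isH_t}\bg P_+$ is a continuous function of $s$ with values in $\cN^\infty$, and it is $O(s^{-\infty})$ in $\cN^\infty$ as $s\to+\infty$.
\item There is $\kappa>0$ such that $1_{\{|x|\le\kappa|s|\}}e^{-isH_t}\bg\phi=O(|s|^{-\infty})$ in $\V$ for every $\phi\in\V$.
\end{enumerate}
\end{lem}

\section{Differentiability of the wave operators}\label{sec:wave}

\subsection{The modified free evolution}

Put $X:=\nabla_p\Phi$ and $e:=p^2+tv(X,p)-\partial_s\Phi$. The following bounds hold for large $|s|$, locally uniformly in $p\ne0$, and with all $p$-derivatives. Induction in \eqref{eq:HJ} gives $\partial_s\Phi_k=O(|s|^{-k\rho})$ and $\Phi_k=O(|s|^{1-k\rho})$. Hence
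\begin{align}\label{eq:X}
X=2sp+O(|s|^{1-\rho}),\qquad\partial_t^jX=O(|s|^{1-j\rho}).
\end{align}
By the chain rule, $\partial_t^je=O(|s|^{-j\rho})$ for $j>K$. The derivatives with $j\le K$ vanish at $t=0$. Therefore
\begin{align}\label{eq:e}
\partial_t^je=O(|s|^{-1-\varepsilon})\qquad(j\ge0).
\end{align}
We abbreviate $e^{\pm i\Phi}=e^{\pm i\Phi(s,D,t)}$. Each argument below involves only a compact set of momenta $p\ne0$. We multiply the $\Phi_k$ by a cutoff in $C_c^\infty(\R^d\setminus\{0\})$ which equals $1$ near that set, so that \eqref{eq:X} holds globally.

We write $u\equiv u'$ if $u(s)-u'(s)=O(|s|^{-\infty})$ in $\V$. We call $u(s)$ \emph{escaping} if it is polynomially bounded in $\V$ and $1_{\{|x|\le\kappa|s|\}}u\equiv0$ for some $\kappa>0$. The solutions in Lemma \ref{lem:prop}(b) are escaping. A \emph{wave packet} is a function $e^{-i\Phi}a(s)$, where $a(s)$ is bounded in $\V$ and has Fourier support in a fixed compact subset of $\R^d\setminus\{0\}$. Wave packets are escaping, by \eqref{eq:X} and integration by parts in $p$.

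We take $\kappa$ so small that $|X|\ge2\kappa|s|$ for the momenta under consideration. Let $\theta\in C^\infty(\R^d)$ vanish near $0$ and equal $1$ for $|x|\ge\kappa/2$. For a symbol $b$ put $b_s:=\theta(x/s)b$. The kernel of $\Op(b-b_s)$ decays rapidly off the diagonal, so for escaping $u$ we have
\begin{align}\label{eq:esc}
(\Op(b)+R)u\equiv\Op(b_s)u\qquad(b\in\Gamma^m,\ R\in\cN).
\end{align}

\begin{lem}\label{lem:conj}
Let $b\in\Gamma^m$ with $m\le1$, and let $J\ge1$. Then
$$e^{i\Phi}\Op(b_s)e^{-i\Phi}=\sum_{j<J}L_j(s)+R_J(s).$$
In the Fourier representation, $L_j$ is a differential operator of order at most $j$. Its coefficients are $O(|s|^{m-j})$ with all $(p,t)$-derivatives, and they vanish at $p$ if $b_s$ vanishes near $(X,p)$. Moreover $L_0=b_s(X,p)$ and $L_1=\Op\big(x\cdot(\nabla_xb_s)(X,p)\big)$. For all $k$ and $\beta$,
\begin{align}\label{eq:RJ}
\big\|\ad_x^\beta(\partial_t^kR_J)\jx^{-J}\big\|=O(|s|^{m-J}).
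\end{align}
\end{lem}
\begin{proof}
Write $\Phi(p)-\Phi(p')=(p-p')\cdot\bar X(p,p')$, where $\bar X$ is the average of $X$ over the segment $[p',p]$. In the Fourier representation the operator has the kernel
$$(2\pi)^{-d}\int e^{-ix\cdot(p-p')}y(x,p,p')\,dx,\qquad y:=b_s\big(x+\bar X(p,p'),\tfrac{p+p'}2\big).$$
All derivatives of $\bar X$ of positive order are $O(|s|)$. So for $|\alpha|\ge1$, the function $\partial_x^\alpha y$ and all its derivatives in $(x,p,p',t)$ are $O(|s|^{m-|\alpha|})$. Expand
$$y=\sum_{|\alpha|<J}\frac{x^\alpha}{\alpha!}\partial_x^\alpha y(0,p,p')+\sum_{|\alpha|=J}x^\alpha y_\alpha(x,p,p'),$$
and turn each factor $x$ into a $p'$-derivative by integrating by parts. The first sum gives the $L_j$. The formula for $L_1$ follows from the symmetry of $y$ in $p,p'$. All derivatives of $y_\alpha$ are $O(|s|^{m-J})$, and $\ad_x$ acts on amplitudes as $i(\nabla_p+\nabla_{p'})$. So \eqref{eq:RJ} follows from the Calder\'on--Vaillancourt theorem.
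\end{proof}

By \eqref{eq:X}, \eqref{eq:esc} and the lemma, every wave packet $u$ satisfies
\begin{align}\label{eq:radial}
Pu\equiv0\text{ as }s\to\pm\infty,\quad\text{if $P\in\Psi^1$ is supported in }\{\pm x\cdot p\le\tfrac12|x||p|\}.
\end{align}

\subsection{Wave operators and the scattering matrix}

Let $\mathscr D$ be the set of $\psi\in\V$ with $\psi=g(H)\psi$ for some $g\in C_c^\infty(I)$. In the spectral representation, $\mathscr D=C_c^\infty(I\times\Sph\times[0,1])$. Let $\mathscr E$ be the set of $\phi\in\V$ with $\phi=\bg\phi$ for some $g\in C_c^\infty(I)$.

\begin{prop}\label{prop:wave}
The operators $W_\pm$ exist, intertwine $H$ and $H_t$, and have range $E_t(I)\H$. They map $\mathscr D$ bijectively onto $\mathscr E$. If $\psi\in\mathscr D$ has spectral support in a compact set $\Lambda\subset I$, then
\begin{align}\label{eq:asym}
e^{-isH_t}W_\pm\psi\equiv e^{-i\Phi}a(s),\qquad a(s)\to\psi\ \text{ in }\V\qquad(s\to\pm\infty).
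\end{align}
The Fourier support of $a(s)$ can be taken in any given neighbourhood of $\{p^2\in\Lambda\}$.
\end{prop}
\begin{proof}
We treat large positive $s$. Take $g\in C_c^\infty(I)$ equal to $1$ on the relevant spectral support. Take cutoffs $g(p^2)\prec\zeta_0\prec\zeta_1\prec\zeta$ with compact support in $\{p^2\in I\}$. Define the bounded symmetric operator
$$Y(s):=t\,e^{i\Phi}\Op((\zeta v)_s)e^{-i\Phi}-\zeta(D)\big(\partial_s\Phi(s,D,t)-D^2\big).$$
By Lemma \ref{lem:conj} we have $Y=(\zeta e)(D)+tR_1$. Hence \eqref{eq:e} and \eqref{eq:RJ} give
\begin{align}\label{eq:Y}
\big\|\ad_x^\beta(\partial_t^kY)\jx^{-1}\big\|=O(s^{-1-\varepsilon}).
\end{align}
Let $u=e^{-i\Phi}a$ be escaping, with Fourier support in $\supp\zeta_0$. Since $(V-\Op(\zeta v))\zeta_1(D)\in\cN$, \eqref{eq:esc} gives $Vu\equiv\Op((\zeta v)_s)u$. Thus
\begin{align}\label{eq:int}
(i\partial_s-H_t)u\equiv e^{-i\Phi}(i\partial_s-Y)a .
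\end{align}

Let $\psi\in\mathscr D$ and let $J$ be large. The operator $Y_J:=Y-tR_J$ is a differential operator in $p$ with coefficients $O(s^{-1-\varepsilon})$. Put
$$a_0=\psi,\qquad a_{j+1}(s)=i\int_s^\infty Y_J(\sigma)a_j(\sigma)\,d\sigma,\qquad a=\sum_{j<J}a_j .$$
Then $a_j=O(s^{-j\varepsilon})$ in $\V$, the function $u=e^{-i\Phi}a$ is a wave packet, and
$$(i\partial_s-Y)a=-Y_Ja_{J-1}-tR_Ja=O(s^{-J\varepsilon})\quad\text{in }\V .$$
By \eqref{eq:int}, $e^{isH_t}u$ converges in $\H$. So $W_+\psi$ exists, and $W_+$ exists by density. It intertwines $H$ and $H_t$ because $\Phi(s+\sigma)-\Phi(s)\to\sigma p^2$. In particular $W_+\psi=\lim e^{isH_t}\bg u$. In a given seminorm of $\V$, the factors $e^{isH_t}\bg$ and $e^{-i\Phi}$ cost a power of $s$ that does not depend on $J$. So for $J$ large the limit exists in that seminorm. This proves $W_+\psi\in\mathscr E$.

Conversely, let $\phi=\bg\phi\in\mathscr E$. Then $u=e^{-isH_t}\phi$ is escaping. The families $(1-\zeta_0(D))\bg$ and $[\zeta_0(D),V]\bg$ lie in $\cN$. Hence $\zeta_0(D)u\equiv u$ and $(i\partial_s-H_t)\zeta_0(D)u\equiv0$. By \eqref{eq:int}, $a:=e^{i\Phi}\zeta_0(D)u$ satisfies $i\partial_sa\equiv Ya$. We commute $x^\alpha\partial_t^k$ through $Y$, and use the symmetry of $Y$ and \eqref{eq:Y}. For $|\alpha|\le N$ this gives
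$$\frac d{ds}\|x^\alpha\partial_t^ka\|\le Cs^{-1-\varepsilon}\Big(1+\|\partial_t^ka\|_{\H_N}+\sum_{l<k}\|\partial_t^la\|_{\H_{N+1}}\Big).$$
By Gronwall's lemma and induction on $k$, the function $a(s)$ is bounded in $\V$. Then \eqref{eq:Y} gives $\partial_sa=O(s^{-1-\varepsilon})$ in $\V$. So $a(s)$ converges in $\V$ to some $\psi\in\mathscr D$, and $W_+\psi=\phi$. As $W_+$ is isometric on $E_0(I)\H$, this proves the bijectivity and \eqref{eq:asym}. The statement on the range follows by density.
\end{proof}

Thus $S_t$ is unitary on $E_0(I)\H$ and commutes with $H$, and both $S_t$ and $S_t^*$ preserve $\mathscr D$. For $\psi\in\mathscr D$, the identity $\|(S_t\psi)(\lambda)\|=\|\psi(\lambda)\|$ holds for almost every $\lambda$, and so for every $\lambda\in I$ by continuity. Hence $S_t(\lambda)\psi(\lambda):=(S_t\psi)(\lambda)$ defines a unitary operator for each $\lambda\in I$. These operators and their adjoints preserve $C^\infty(I\times\Sph\times[0,1])$, as claimed in the introduction.

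\section{Logarithmic derivatives of the scattering matrix}\label{sec:log}

We treat $Q_t$ and $T_t$ together, with the following notation.
$$\begin{array}{l|ccccccc}
&\Theta&\partial&O&o&m&\delta&\tau\\\hline
\text{coupling case}&Q_t&\partial_t&V&v&-\rho&\partial_t&\partial_t\Phi\\
\text{energy case}&T_t&-\partial_\lambda&1&1&0&-is&s
\end{array}$$
In both cases $\Theta=iS_t^*(\partial S_t)$. If $u=e^{-isH_t}\phi$ with $\phi\in\mathscr E$, and $G\in\Op(\Gamma^{m+1})$, then a direct computation gives
\begin{align}\label{eq:key}
(i\partial_s-H_t)(\delta+iG)u=\big(O-i[H_t,G]\big)u .
\end{align}

\subsection{Transport equations}

We now choose $G$ so that $O-i[H_t,G]$ vanishes near the radial directions. Put $c=x\cdot p/(|x||p|)$. For a fixed, arbitrarily large $r$, let
$$\Omega_\pm:=\{(x,p):\ x\ne0,\ r^{-1}<|p|<r,\ \pm c>-\tfrac34\}.$$

\begin{lem}\label{lem:transport}
There are real functions $\gamma^\pm$ on $\Omega_\pm\times[0,1]$, satisfying the estimates \eqref{eq:symbol} of $\Gamma^{m+1}$, with the following properties.
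\begin{enumerate}
\item The function $2p\cdot\nabla_x\gamma^\pm+t\{v,\gamma^\pm\}_\#-o$ is $O(\jx^{-\infty})$ with all derivatives.
\item We have $\gamma^\pm(X,p,t)-\tau\to0$ as $s\to\pm\infty$, uniformly in $p$ and $t$.
\item In the energy case, $\gamma^\pm-x\cdot p/(2p^2)$ is a symbol of order $1-\rho$ for each $t$.
\end{enumerate}
\end{lem}
\begin{proof}
We take the upper sign and drop it from the notation. For $(x,p)\in\Omega$ and $\sigma\ge0$, we have $(x+2\sigma p,p)\in\Omega$ and $|x+2\sigma p|\ge C^{-1}(|x|+\sigma)$. Let $b$ be a symbol on $\Omega$ of order $\mu<0$, with $\mu\ne-1$. Then
$$y(x,p):=-\int_0^\infty\big(b(x+2\sigma p,p)-1_{\{\mu>-1\}}\,b(2\sigma p,p)\big)\,d\sigma$$
solves $2p\cdot\nabla_xy=b$ and has order $\mu+1$. To see the latter for $\mu>-1$, split the integral at $\sigma=|x|$ and use the mean value theorem on the outer part.

In this way we solve successively
$$2p\cdot\nabla_x\gamma_0=o,\qquad2p\cdot\nabla_x\gamma_k=-\{v,\gamma_{k-1}\}_\#,$$
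except that in the energy case we take $\gamma_0=x\cdot p/(2p^2)$. The $k$th right-hand side has order $m-k\rho$, which is not $-1$ since $\rho$ is irrational. So $\gamma_k$ has order $m+1-k\rho$, and an asymptotic sum $\gamma\sim\sum_kt^k\gamma_k$ satisfies (a) and (c).

Let $k_0\ge0$ be the least integer with $m+1-k_0\rho<0$. For $k<k_0$ we are free to add a real function of $p$ to $\gamma_k$ before constructing $\gamma_{k+1}$. We use this freedom to obtain (b). Put $\varphi:=\gamma(X,p,t)-\tau$. Differentiating $\partial_s\Phi=p^2+tv(X,p)-e$ in $p$ and in $t$, and using \eqref{eq:e} and (a), we find
\begin{align}\label{eq:phi}
\partial_s\varphi-t(\nabla_xv)(X,p)\cdot\nabla_p\varphi=\big(\{p^2+tv,\gamma\}-o\big)(X,p)+O(s^{-1-\varepsilon})=O(s^{-1-\varepsilon}),
\end{align}
with all $(p,t)$-derivatives.

Let $\varphi_k$ be the $k$th Taylor coefficient of $\varphi$ at $t=0$. For large $s$ it equals $\gamma_k(2sp,p)$ plus terms determined by $\gamma_0,\dots,\gamma_{k-1}$. Suppose that $k<k_0$, and that $\varphi_j\to0$ with all $p$-derivatives for $j<k$. Since $(\nabla_xv)(X,p)=O(s^{-1-\rho})$ with all derivatives, the coefficient of $t^k$ in \eqref{eq:phi} gives $\partial_s\varphi_k=O(s^{-1-\varepsilon})$. So $\varphi_k$ converges with all derivatives to a function of $p$. We subtract this function from $\gamma_k$, after which $\varphi_k\to0$. In the energy case $\varphi_0=0$, so $\gamma_0$ is not changed.

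Finally, $\partial_t^{k_0}\tau=0$. So \eqref{eq:symbol} and \eqref{eq:X} give $\partial_t^{k_0}\varphi=O(s^{m+1-k_0\rho})$, which tends to zero. Now (b) follows from Taylor's formula.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\psi\in\mathscr D$ and $u=e^{-isH_t}W_\pm\psi$. Let $G=\Op(\gamma)$ with $\gamma\in\Gamma^{m+1}$. Suppose that $\gamma=\gamma^\pm$ where $|x|$ is large, $\pm c\ge\frac12$, and $p^2$ is near the spectral support of $\psi$. Then
$$\big\|(\delta+iG)u-e^{-i\Phi}\partial\psi\big\|\to0\qquad(s\to\pm\infty).$$
\end{lem}
\begin{proof}
We use \eqref{eq:asym}, \eqref{eq:esc} and Lemma \ref{lem:conj}. Let $\varphi=\gamma^\pm(X,p,t)-\tau$, which tends to zero. In the coupling case we take $J=1$ and get
$$e^{i\Phi}(\delta+iG)u=\partial_ta+i\varphi(D)a+O(|s|^{-\rho})\to\partial_t\psi .$$
In the energy case we take $J=2$ and get
$$e^{i\Phi}(\delta+iG)u=i\varphi(D)a+iL_1a+O(|s|^{-1}).$$
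By Lemma \ref{lem:transport}(c), the Fourier transform of $iL_1a$ tends to $-\big(\frac p{2p^2}\cdot\nabla_p+\frac{d-2}{4p^2}\big)\hat\psi$. In the spectral representation this is $-\partial_\lambda\psi$.
\end{proof}

\subsection{Lateral observables}

\begin{defn}
For $\mu\le0$, let $\cL^\mu$ be the space of $C\in\Psi^\mu$ that are supported in
$$\{-\tfrac12|x||p|\le x\cdot p\le-\tfrac14|x||p|\}$$
and satisfy $C=\bg_0C=C\bg_0$ for some $g_0\in C_c^\infty(I)$. For $\psi,\psi'\in\mathscr D$ independent of $t$, put
$$q_C(\psi',\psi):=\int_\R\big\langle e^{-isH_t}W_-\psi',\,C\,e^{-isH_t}W_-\psi\big\rangle\,ds .$$
\end{defn}

The elements of $\cL^\mu$ are incoming. Since $W_-\psi=W_+S_t\psi$, \eqref{eq:asym} and \eqref{eq:radial} show that the integrand and all its $t$-derivatives are $O(|s|^{-\infty})$ in both time directions.

Fix $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,-\frac12]$ and $\chi=0$ on $[-\frac14,\infty)$.

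\begin{prop}\label{prop:rep}
Let $h\prec g$ in $C_c^\infty(I)$. There is $C\in\cL^m$ such that $C-\bh O\bg\in\Psi_0^m$ and
$$q_C(\psi',\psi)=\int_Ih(\lambda)\langle\psi'(\lambda),\Theta(\lambda)\psi(\lambda)\rangle\,d\lambda .$$
\end{prop}
\begin{proof}
Take $g(p^2)\prec\zeta\in C_c^\infty(\R^d\setminus\{0\})$, and put
$$G:=\Op\Big(\omega(x)\zeta(p)\big(\chi(c)\gamma^-+(1-\chi(c))\gamma^+\big)\Big),\qquad C:=\bh\big(O-i[H_t,G]\big)\bg .$$
By \eqref{eq:comm} and Lemmas \ref{lem:fc} and \ref{lem:transport}(a), the only terms in the symbol of $C$ that are not rapidly decreasing contain a derivative of $\chi$. So $C\in\cL^m$. If $F\in C_c^\infty(\R)$ equals $\lambda$ on $\supp g$, then $\bh[H_t,G]\bg=[\bF,\bh G\bg]$. This lies in $\Psi_0^m$ by Lemma \ref{lem:tr}(a).

Put $\psi_1=g(H)\psi$ and $\psi_1'=\bar h(H)\psi'$. Let $u=e^{-isH_t}W_-\psi_1$ and $u'=e^{-isH_t}W_-\psi_1'$. By \eqref{eq:key},
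$$i\frac d{ds}\langle u',(\delta+iG)u\rangle=\langle u',(O-i[H_t,G])u\rangle .$$
We integrate over $\R$ and apply Lemma \ref{lem:limit} at both ends. At $+\infty$ we use $u=e^{-isH_t}W_+S_t\psi_1$. The result is
$$q_C(\psi',\psi)=i\langle S_t\psi_1',\partial(S_t\psi_1)\rangle-i\langle\psi_1',\partial\psi_1\rangle=\langle\psi_1',\Theta\psi_1\rangle .\qedhere$$
\end{proof}

The next proposition is the induction step on the order. The generator of $t\mapsto W_-(t)$ is singular in the forward direction, but lateral observables do not see that singularity.

\begin{prop}\label{prop:diff}
For every $C\in\cL^\mu$ there is $C'\in\cL^{\mu-\rho}$ such that
$$\partial_tq_C=q_{C'}\qquad\text{and}\qquad C'-\partial_tC\in\Psi_0^{\mu-\rho}.$$
If $C=\bg_0C=C\bg_0$ and $g_0\prec g_1\in C_c^\infty(I)$, then $C'$ can be taken in $\bg_1\Psi^{\mu-\rho}\bg_1$.
\end{prop}
\begin{proof}
Take $g_1\prec g\in C_c^\infty(I)$ and $g(p^2)\prec\zeta\in C_c^\infty(\R^d\setminus\{0\})$. With $\gamma^-$ from the coupling case, put
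$$G:=\Op\big(\omega\,\zeta\,\chi(c-\tfrac34)\,\gamma^-\big)\in\Psi^{1-\rho},\qquad B:=\bg\big(V-i[H_t,G]\big)\bg\in\Psi^{-\rho}.$$
Both operators are symmetric. As in the previous proof, $B$ is supported where $\frac14\le c\le\frac12$ and $p^2\in\supp g$. So $B$ is outgoing.

Write $B_\sigma=e^{-i\sigma H_t}Be^{i\sigma H_t}$. Since $C$ and $C^*$ are incoming, Lemmas \ref{lem:prop}(a) and \ref{lem:fc}(a) show that $CB_\sigma$ and $C^*B_\sigma$ are $O(\sigma^{-\infty})$ in $\cN^\infty$ as $\sigma\to+\infty$. These families do not change when multiplied on the left by $\bg_0$. So by \eqref{eq:calc} the same holds in $\cN$. Therefore
$$Z:=\int_0^\infty CB_\sigma\,d\sigma\in\cN,\qquad Z':=\int_0^\infty B_\sigma C\,d\sigma\in\cN .$$
The operators $B_\sigma$ and $C$ are bounded, and both of their products are of trace class. Hence the products have the same trace \cite[Corollary 3.8]{Simon}. Thus $\Tr(Z'-Z)=0$ for all $t$.

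The form $q_C$ is unchanged if both arguments are multiplied by $g_1(H)$. So let $u=e^{-isH_t}W_-g_1(H)\psi$, and define $u'$ likewise. By \eqref{eq:key}, the function $w:=\bg(\partial_t+iG)u$ solves $(i\partial_s-H_t)w=Bu$. As $s\to-\infty$ we have $Bu\equiv0$ by \eqref{eq:radial}. We also have $w\to0$ by Lemma \ref{lem:limit}, because $\psi$ does not depend on $t$. Duhamel's formula gives
$$w(s)=-i\int_0^\infty B_\sigma u(s)\,d\sigma .$$
Since $C=C\bg$, it follows that $C\partial_tu=-i(CG+Z)u$. In the same way, $C^*\partial_tu'=-i(C^*G+Z'^*)u'$. Hence
$$\partial_t\langle u',Cu\rangle=\langle u',C''u\rangle,\qquad C'':=\partial_tC+i[G,C]+i(Z'-Z).$$
By \eqref{eq:calc}, the family $C':=\bg_1C''\bg_1$ lies in $\cL^{\mu-\rho}$, and we have shown that $\partial_tq_C=q_{C'}$.

By Lemma \ref{lem:tr}(a) and $\Tr(Z'-Z)=0$, we have $C''-\partial_tC\in\Psi_0^{\mu-\rho}$. The Leibniz rule, applied to $C=\bg_0C\bg_0$, shows that $C''=\bg_0P_1+P_2\bg_0$ with $P_1,P_2\in\Psi^{\mu-\rho}$. Therefore
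$$C'-C''=[\bg_0P_1,\bg_1]+[\bg_1,P_2\bg_0]\in\Psi_0^{\mu-\rho}.\qedhere$$
\end{proof}

\section{Trace formulas}\label{sec:trace}

Both main theorems follow from the next result, which is stated in the notation of Section \ref{sec:log}.

\begin{thm}\label{thm:main}
Let $k\ge0$ and $k\rho>m+d$. Then $\partial_t^k\Theta(\lambda)$ extends to a trace class operator, which is continuous in $(\lambda,t)\in I\times[0,1]$ in trace norm. Its trace has jointly continuous $\lambda$-derivatives of all orders. For $h\prec g$ in $C_c^\infty(I)$,
\begin{align}\label{eq:main}
\Tr\partial_t^k(\bh O\bg)=\frac1{2\pi}\int_Ih(\lambda)\Tr\partial_t^k\Theta(\lambda)\,d\lambda .
\end{align}
\end{thm}
\begin{proof}
Fix a compact interval $\Lambda\subset I$ with $\supp g$ in its interior. Propositions \ref{prop:rep} and \ref{prop:diff} give families $C_l\in\cL^{m-l\rho}$, for all $l\ge0$, such that
\begin{align}\label{eq:Cl}
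q_{C_l}(\psi',\psi)=\int_Ih(\lambda)\langle\psi'(\lambda),\partial_t^l\Theta(\lambda)\psi(\lambda)\rangle\,d\lambda,\qquad C_l-\partial_t^l(\bh O\bg)\in\Psi_0^{m-l\rho}.
\end{align}
Each step enlarges the energy window by as little as we please, so we may assume $C_l=E_t(\Lambda)C_lE_t(\Lambda)$. For $l\ge k$ the second relation gives $\Tr C_l=\Tr\partial_t^l(\bh O\bg)$.

Let $g_2\in C_c^\infty(I)$ equal $1$ near $\Lambda$. For $\lambda\in\Lambda$ and $\phi\in\bigcap_N\H_N$, Proposition \ref{prop:wave} allows us to define $\cF_t(\lambda)\phi:=(W_-^*\bg_2\phi)(\lambda)$. Put $F_N:=\cF_t(\lambda)\jx^{-N}$. We need two facts.
\begin{enumerate}[label=(\roman*)]
\item At $t=0$, the operator $F_N$ has the kernel $\mathrm{const}\cdot\lambda^{(d-2)/4}e^{-i\sqrt\lambda\,\hat p\cdot x}\jx^{-N}$. So for $N>d/2$ it is a continuous function of $\lambda$ with values in $\S^2$.
\item Given $j$, we have $F_N\in C^j(\Lambda\times[0,1];\S^2)$ for all large $N$. Indeed, the map $\phi\mapsto W_-^*\bg_2\phi$ from $\bigcap_N\H_N$ to $\V$ is continuous by the closed graph theorem. So for large $N$, the $(\lambda,t)$-derivatives of $F_N$ of order at most $j+1$ are uniformly bounded from $\H$ to $C(\Sph)$. Such operators are Hilbert--Schmidt as maps into $L^2(\Sph)$, with uniformly bounded norms.
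\end{enumerate}

Let $l\ge k$ and $2N=l\rho-m$. Then $N>d/2$, and $\tilde C_l:=\jx^NC_l\jx^N$ is bounded and norm continuous in $t$. Suppose first that $t=0$ or that $l$ is large, so that (i) or (ii) applies. For $\psi$ with spectral support in $\Lambda$,
$$\jx^{-N}e^{-isH_t}W_-\psi=\int_\Lambda e^{-is\lambda}F_N^*\psi(\lambda)\,d\lambda .$$
So Plancherel's theorem in $s$ turns \eqref{eq:Cl} into
\begin{align}\label{eq:fibre}
h(\lambda)\,\partial_t^l\Theta(\lambda)=2\pi F_N\tilde C_lF_N^*\qquad(\lambda\in\Lambda).
\end{align}
The right-hand side is of trace class and continuous in trace norm. By completeness, $\int_\Lambda F_N^*F_N\,d\lambda=\jx^{-N}E_t(\Lambda)\jx^{-N}$. In particular $\jx^{-N}E_t(\Lambda)\in\S^2$, and
$$\frac1{2\pi}\int h\Tr\partial_t^l\Theta\,d\lambda=\Tr\big(\tilde C_l\jx^{-N}E_t(\Lambda)\jx^{-N}\big)=\Tr\big(E_t(\Lambda)C_lE_t(\Lambda)\big)=\Tr C_l .$$
This is \eqref{eq:main} with $l$ in place of $k$.

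By (ii), the trace of \eqref{eq:fibre} is $C^j$ in $\lambda$ when $l$ is large. At $t=0$ it is smooth for every $l\ge k$. To see this, write $C_l=\Op(b)+R$ with $R\in\cN$. The contribution of $R$ is smooth by (ii). The contribution of $\Op(b)$ is a constant times $\lambda^{d/2-1}\iint b(x,\sqrt\lambda\,\hat p,0)\,dx\,d\hat p$, where $b$ has order less than $-d$.

It remains to treat $\partial_t^k\Theta$ at a general $t$. On $C^\infty(\Sph)$ we have, for every $L$,
$$\partial_t^k\Theta=\sum_{l<L}\frac{t^l}{l!}\,\partial_t^{k+l}\Theta\big|_{0}+\int_0^t\frac{(t-t')^{L-1}}{(L-1)!}\,\partial_t^{k+L}\Theta\big|_{t'}\,dt' .$$
For large $L$, every term on the right is covered by the cases already treated. Since $h$ is arbitrary, this gives the trace class property and the regularity. The left-hand side of \eqref{eq:main} obeys the same Taylor formula, so \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}]
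Apply Theorem \ref{thm:main} in the energy case, with $k=n$ and $h=f$. Then $\bh O\bg=\bff$. Now integrate in $t$ as in \eqref{eq:rem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BK}]
Apply Theorem \ref{thm:main} in the coupling case with $k=n-1$, which is allowed since $n\rho>d$. Let $f$ be admissible and let $h$ be as in Lemma \ref{lem:tr}(b). That lemma and \eqref{eq:main} give
$$\Tr\partial_t^n\bff=\Tr\partial_t^{n-1}(\bh V\bg)=\frac1{2\pi}\int_If'(\lambda)\Tr\partial_t^{n-1}Q_t(\lambda)\,d\lambda .$$
By \eqref{eq:rem}, the trace formula holds with the smooth function
$$\xi_n(\lambda)=\frac1{2\pi}\int_0^1\frac{(1-t)^{n-1}}{(n-1)!}\Tr\partial_t^{n-1}Q_t(\lambda)\,dt .$$
It is unique because $f'|_I$ ranges over all of $C_c^\infty(I)$. By Taylor's formula, $Q_t-Q_t^<$ is continuous in trace norm, it has trace norm $O(t^{n-1})$, and \eqref{eq:xi} holds.

Fix $\lambda$ and put $\Delta_t:=S_t(Q_t-Q_t^<)S_t^*$. This family is self-adjoint and continuous in $\S^1$. Hence the equation $i\partial_tM_t=\Delta_tM_t$, $M_0=1$, has a unique solution. The solution is unitary, $\|M_t-1\|_{\S^1}=O(t^n)$, and
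$$\det M_1=\exp\Big(-i\int_0^1\Tr\Delta_t\,dt\Big)=e^{-2\pi i\xi_n(\lambda)}.$$
The family $U_t:=M_t^*S_t$ satisfies $i\partial_tU_t=M_t^*(S_tQ_t-\Delta_tS_t)=U_tQ_t^<$ on $C^\infty(\Sph)$. So it solves \eqref{eq:U}, and $S_tU_t^*=M_t$.

Conversely, let $U_t$ be any solution of \eqref{eq:U}. Since $S_t^*$ preserves smooth families, we have $i\partial_t(U_tS_t^*)=-U_tS_t^*\Delta_t$ on $C^\infty(\Sph)$. The integrated form of this equation extends to $L^2(\Sph)$, and it forces $U_tS_t^*=M_t^*$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Coulomb potentials without truncation}

Let $d=3$ and $V=\sum_{j=1}^JZ_j|x-x_j|^{-1}$ with real $Z_j$. The all-order existence theorem of \cite{CNP} applies to such potentials only after a spatial truncation. Hypothesis \ref{hypo} holds without truncation, with $\rho=1$. By the Kato--Agmon--Simon theorem \cite[Theorem XIII.58]{RS} we may take $I=(0,\infty)$. Thus Theorems \ref{thm:delay} and \ref{thm:BK} apply for all $n\ge4$, for any number and position of the nuclei. Since $V(H-i)^{-1}\in\S^4$, the function $\eta_4$ exists by \cite[Theorem 40]{CNP}. For one nucleus our formula can be evaluated.

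\begin{cor}
Let $V=Z/|x|$ on $\R^3$. For $\lambda>0$ and $\nu=Z/(2\sqrt\lambda)$,
$$-\eta_4'''(\lambda)=\frac1\pi\sum_{j=1}^\infty j^2\Big(\arctan\frac\nu j-\frac\nu j+\frac{\nu^3}{3j^3}\Big).$$
\end{cor}
\begin{proof}
Take $V_L$ radial. For large $|s|$ our modifier differs from that of \cite{Dol} by a phase which is radial in $p$, linear in $t$, and dependent only on the sign of $s$. So on spherical harmonics of degree $\ell$ the scattering matrix is given by the Coulomb phases,
$$S_t(\lambda)=e^{itb(\lambda)}\,\frac{\Gamma(\ell+1+iy)}{\Gamma(\ell+1-iy)},\qquad y=t\nu,$$
with a real function $b$. By the series for $\Gamma'/\Gamma$, on this subspace
$$Q_t-Q_0=-2\nu\sum_{j>\ell}\frac{y^2}{j(j^2+y^2)},\qquad Q_t-Q_t^<=2\nu\sum_{j>\ell}\frac{y^4}{j^3(j^2+y^2)}\quad(n=4).$$
As $\sum_{\ell<j}(2\ell+1)=j^2$, formula \eqref{eq:xi} gives
$$\xi_4(\lambda)=\frac1\pi\sum_{j\ge1}\int_0^\nu\frac{y^4\,dy}{j(j^2+y^2)},$$
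which is the stated series.
\end{proof}

\subsection{Asymptotically flat metrics}

Consider a smooth Riemannian metric on $\R^d$, $d\ge2$, which differs from the Euclidean metric by a symbol of order $-\rho$. Let $H+V$ be its Laplace--Beltrami operator, transferred unitarily to $L^2(\R^d,dx)$. Each $H_t$ is a uniformly elliptic operator in divergence form, plus a potential of order $-\rho-2$. It is self-adjoint on $\dom H$ and has no positive eigenvalues \cite{KT}. So both theorems hold with $I=(0,\infty)$, although $V$ is in general not relatively compact. For cutoff functions in $C_c^\infty((0,\infty))$, they express the Taylor remainder of the spectral action of the metric through scattering data. For a three-dimensional metric with a Schwarzschild end, $\rho=1$ and one can take $n=4$.

\subsection{Sharpness of the order}

Let $V=\jx^{-\rho}$ with any $\rho>0$, let $1\le n\le d/\rho$, and let $0\ne f\in C_c^\infty((0,\infty))$ be real. Lemma \ref{lem:fc}(b) does not use that $\rho$ is irrational. It shows that the symbol of $\cR_n[\bff]$ is $f^{(n)}(p^2)\jx^{-n\rho}/n!$ up to lower order terms. Let $0\le\chi_1\in C_c^\infty(\R^d)$ equal $1$ near $0$. The operators $P_r=\Op(\chi_1(x/r)f^{(n)}(p^2))$, $r\ge1$, are uniformly bounded. However, $\Tr(P_r\cR_n[\bff])$ is unbounded in $r$, because $\jx^{-n\rho}$ is not integrable. Hence $\cR_n[\bff]\notin\S^1$.

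In the Coulomb example the same threshold appears on the scattering side. For $n=3$ and $Z\ne0$, the eigenvalues of $S_1U_1^*-1$ have size comparable to $\ell^{-2}$ for large $\ell$, and multiplicity $2\ell+1$. So this operator is not of trace class.

\appendix

\section{Proofs of the preliminary lemmas}

\subsection{Functional calculus}

\begin{proof}[Proof of Lemma \ref{lem:fc}]
Let $R_t=(H_t-z)^{-1}$, with $z$ nonreal and in a bounded set. By compactness of $[0,1]$, we have $\|R_t\|_{\H\to\H_0^2}\le C/|\operatorname{Im}z|$. Choose a smooth positive weight which is constant near $\supp\chi_0$ and equals $\jx$ near infinity. It commutes with $V_S$. Commuting it through $R_t$ and interpolating, we find that $R_t:\H_N\to\H_N^2$ for all real $N$, with norm polynomial in $1/|\operatorname{Im}z|$. Moreover $\partial_t^kR_t=(-1)^kk!\,R_t(VR_t)^k$ and $V:\H_N^2\to\H_{N+\rho}$. The Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} now gives (a), even with target space $\H^2_{N+k\rho}$.

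In particular, the Taylor remainders of $\bff$ at $t=0$ gain arbitrarily many weights as their order grows. The Taylor coefficients are the Helffer--Sj\"ostrand integrals of $(-1)^kR_0(VR_0)^k$. Terms containing $V_S$ gain all weights. The remaining term has a Moyal expansion whose $j$th part is a finite sum of symbols $q(x,p)(p^2-z)^{-l-1}$. Here $l\ge k$, and $q$ is a polynomial in $p$ with coefficients of order $-k\rho-j$. The remainder after $j$ parts maps $\H_N$ to $\H^2_{N+j}$, with norm polynomial in $1/|\operatorname{Im}z|$. Integration in $z$ turns the explicit symbols into multiples of $qf^{(l)}(p^2)$, and the leading one into $f^{(k)}(p^2)v^k/k!$. Summing asymptotically over $j$ and $k$, we obtain $a\in\Gamma^0$ with the stated support, such that $R:=\bff-\Op(a)$ is a smooth family of operators $\H_{-N}\to\H^2_N$ for every $N$.

It remains to show that $R\in\cN$. Since $\jx^{-2}(H+1)^{-1}\in\S^{2d}$, each $\jx^NR\jx^N$ is smooth in $\S^{2d}$. Take $f\prec f_1$, with corresponding $a^{(1)}$ and $R^{(1)}$. Then $a^{(1)}=1$ near $\supp a$. So $\bff=\bff\bff_1$ and \eqref{eq:calc} give $R-RR^{(1)}\in\cN$. By iteration $R-R(R^{(1)})^{2d}\in\cN$. By H\"older's inequality $R(R^{(1)})^{2d}\in\cN$, which proves (b).

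For (c), write $\bg=\Op(a')+R'$. Then
$$\bg V\bff-\Op(a')V\Op(a)=R'(V\bff)+(\Op(a')V)R\in\cN .\qedhere$$
\end{proof}

\subsection{Propagation estimates}

We use the following result of Hunziker, Sigal and Soffer \cite[Theorem 1.1]{HSS}. Let $\tilde H$ and $A$ be self-adjoint, and let $\ad_A^kf(\tilde H)$ be bounded for all $k$ and all $f\in C_c^\infty(\R)$. Suppose that $i[\tilde H,A]\ge\vartheta_0>0$ on the spectral subspace of an open interval $\Delta$. Then for $g\in C_c^\infty(\Delta)$ and $0<\vartheta<\vartheta_0$,
$$\big\|1(A\le\alpha+\vartheta s)\,e^{-is\tilde H}g(\tilde H)\,1(A\ge\alpha)\big\|=O(s^{-\infty})\qquad(s\to+\infty),$$
uniformly in $\alpha\in\R$.

\begin{proof}[Proof of Lemma \ref{lem:prop}]
Let $A=\Op(\omega(x)\,x\cdot p)$. It generates the unitary group of a complete flow, which preserves $\dom H$ and commutes with $V_S$. For $k\ge1$, $\ad_A^kH_t$ is a differential operator of order at most two with bounded coefficients. As in the previous proof, $\ad_A^k\bff$ maps $\H_N$ to $\H_N^2$, uniformly in $t$. Write $A^k\bff=A(A^{k-1}\bff_1)\bff$ with $f\prec f_1$, and move $A^{k-1}$ through $\bff_1$. By induction we obtain
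\begin{align}\label{eq:Ak}
\sup_t\|A^k\bff\|_{\H_{N+k}\to\H_N}<\infty .
\end{align}

The operator $i[H_t,A]-2H_t$ maps $\H_0^2$ to $\H_\rho$. So it becomes compact when multiplied on both sides by $\bff$. Let $\lambda\in I$ and $t_0\in[0,1]$. Since $\lambda$ is not an eigenvalue of $H_{t_0}$, we have $i[H_t,A]\ge\lambda$ on the spectral subspace of a small interval around $\lambda$. This holds first at $t_0$, and then near $t_0$ by norm continuity. We apply the quoted theorem to the direct sum over a countable dense set of such $t$. By compactness and a partition of unity, there is $\vartheta>0$ such that
\begin{align}\label{eq:HSS}
\sup_t\big\|1(A\le\vartheta s)\,e^{-isH_t}\bg\,1(A\ge-\vartheta s)\big\|=O(s^{-\infty}).
\end{align}

Next we pass from phase space supports to spectral supports of $A$. Let $|\mu|\ge2$ and $\Pi_\mu=1(|A-\mu|\le1)$. Let $b$ range over a bounded subset of $\Gamma^0$ with fixed momentum support, and suppose that $|x\cdot p-\mu|\ge c_1(\jx+|\mu|)$ on $\supp b$, for a fixed $c_1>0$. We claim that
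\begin{align}\label{eq:ell}
\|\Pi_\mu\Op(b)\|+\|\Op(b)\Pi_\mu\|=O(|\mu|^{-\infty}).
\end{align}
Put $b'=b/(x\cdot p-\mu)$. The Moyal product with $x\cdot p$ is a finite sum, and $A-\Op(x\cdot p)$ has compactly supported coefficients. Hence
$$\Op(b)=(A-\mu)\Op(b')+\Op(b'')+R,$$
where $\mu b'$ and $\mu b''$ satisfy the same assumptions as $b$, and the kernel of $R$ is bounded in the Schwartz space. Since every $A^kR$ is uniformly bounded, $\|\Pi_\mu R\|=O(|\mu|^{-\infty})$. Iterating and taking adjoints, we get \eqref{eq:ell}.

(a) Let $g\prec g_1$ and write $P_\pm=\Op(b_\pm)+R_\pm$. In the product $P_-e^{-isH_t}\bg P_+$ we may replace $R_+$ by $\bg_1R_+$, and $R_-$ by $R_-\bg_1$. Summing \eqref{eq:ell} over integers $\mu$ and using \eqref{eq:Ak}, we then find
$$\|1(A<-\vartheta s)P_+\|+\|P_-1(A>\vartheta s)\|=O(s^{-\infty}).$$
Together with \eqref{eq:HSS}, this gives rapid decay in operator norm. The map $f\mapsto P_-\bff P_+$ takes values in $\cN$ by the support property, and it is continuous by the closed graph theorem. Applied to $f(\lambda)=e^{-is\lambda}g(\lambda)$, this gives continuity in $s$ and polynomial bounds for all seminorms. Now (IP) applies.

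(b) Let $\chi_1\in C_c^\infty(\{|x|<2\})$ equal $1$ on the unit ball. Then $\chi_1(x/\kappa s)\bg_1=\Op(b)+R$, where $b$ is supported in $\{|x|\le2\kappa s\}$, and $b$ and $R$ stay bounded in $\Gamma^0$ and $\cN$ as $s\to\infty$. If $\kappa$ is small, \eqref{eq:ell} applies to $b$ for all $\mu\ge\vartheta s-1$. By \eqref{eq:Ak}, $\|1(A<-\vartheta s)\bg_1\phi\|=O(s^{-\infty})$. As in (a) we obtain rapid decay in $\H$, and then in $\V$ by (IP). For $s\to-\infty$ we use the adjoint of \eqref{eq:HSS}.
\end{proof}

\end{document}
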